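\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\h}{\mathtt{H}}
\newcommand{\vv}{\mathtt{V}}
\newcommand{\eps}{\epsilon}

\title{Affine cells in the Hilbert scheme of points in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hilbert scheme of $n$ points in the affine plane is covered by Haiman's
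charts, also known as planar border basis schemes, which are indexed by Young
diagrams of size $n$. We settle the question of whether these charts are all
affine spaces: this holds if and only if $n\le 6$. In fact, as $n$ grows,
almost every chart has nontrivial rational cohomology. The total Betti number
is unbounded, and the cohomology need not be of Hodge--Tate type. In the
opposite direction, we prove that Haiman's local parameters are global
coordinates whenever the diagram is the set of lattice points of a convex
polygon. The main tool in both directions is the Hilbert--Burch syzygy matrix.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\lambda$ be a Young diagram of size $n$, viewed as a set of monomials in
$S=\CC[x,y]$ that is closed under taking divisors. The ideals $I\subset S$ for
which $\lambda$ is a basis of $S/I$ form an affine open subset
\[
\U_\lambda\subset \operatorname{Hilb}^n(\Aff^2),
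\]
and these subsets cover the Hilbert scheme~\cite{Hai}. In computational algebra
they are called planar border basis schemes. By Fogarty's theorem~\cite{Fog},
each is smooth and irreducible of dimension $2n$. One says that $\U_\lambda$ is
an \defn{affine cell} if it is isomorphic to $\Aff^{2n}$.

The problem of deciding whether $\U_\lambda$ is an affine cell goes back to
Huibregtse~\cite{Hui}, who gave sufficient conditions in 2002. Rectangular and
triangular diagrams, for instance, give affine cells. Kreuzer, Long and
Robbiano~\cite{KLR} conjectured that the ``L-shape'' $\{1,x,y,x^2,y^2\}$ does
not. However, Kreuzer and Robbiano then proved that $\U_\lambda$ is an affine
cell for every \defn{MaxDeg} diagram, meaning that no monomial outside $\lambda$
has smaller degree than a monomial inside it, and this includes the L-shape;
see the recent survey~\cite[\S6.1]{Rob}. To our knowledge, it has remained open
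whether any chart fails to be an affine cell.

We answer this question, and examine three aspects of it:
\begin{enumerate}
\item topological obstructions, which apply to almost all diagrams;
\item global coordinates for convex diagrams;
\item the exact value of $n$ at which the first failure occurs.
\end{enumerate}
The results are stated in Sections~\ref{sec:intro-top}
through~\ref{sec:intro-small}, respectively.

\subsection{Topology of the charts}\label{sec:intro-top}

Our first result says that a diagram with a long first row and a long first
column never gives an affine cell.

\begin{theorem}\label{thm:obstruction}
Let $d$ be the least degree of a monomial outside $\lambda$. If $\lambda$
contains $x^{2d-1}$ and $y^{2d-1}$, then $H^k(\U_\lambda;\QQ)\neq0$ for some
$k>0$. In particular, $\U_\lambda\times\Aff^m$ is not an affine space for any
$m\ge0$.
\end{theorem}

The smallest example is the hook $\{1,x,x^2,x^3,y,y^2,y^3\}$, and it already
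shows the mechanism. A homogeneous ideal in its chart is determined by a quadric
$xy+ax^2+by^2$, subject to the single condition $ab\neq1$. Thus the fixed locus
of the dilation action is the complement of a hyperbola in $\Aff^2$. This is
impossible for an action on a contractible variety.

The hypothesis of Theorem~\ref{thm:obstruction} holds for a typical partition,
so affine cells are rare:

\begin{corollary}\label{cor:almost-all}
The proportion of diagrams of size $n$ for which $\U_\lambda$ is an affine cell,
or even contractible, tends to zero as $n\to\infty$.
\end{corollary}

The same method shows that the cohomology can be complicated:

\begin{theorem}\label{thm:examples}
For the hook $\lambda=\{1,x,\dots,x^k,y,\dots,y^k\}$ with $k\ge3$, we have
\[
\dim H^\bullet(\U_\lambda;\QQ)\ \ge\ 1+\sum_{e=3}^k\varphi(e)\ \sim\ \frac{3k^2}{\pi^2},
\]
where $\varphi$ is Euler's totient function. Moreover, there is a diagram of
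size $24$ for which the mixed Hodge structure on $H^\bullet(\U_\lambda;\QQ)$ is
not of Hodge--Tate type.
\end{theorem}

These statements are proved in Section~\ref{sec:topology}.

\subsection{Convexity and global coordinates}\label{sec:intro-convex}

The coordinate ring of $\U_\lambda$ is generated by the functions $c^v_u$
defined by
\[
v\equiv\sum_{u\in\lambda}c^v_u(I)\,u \pmod I,
\]
where $v$ runs over the monomials outside $\lambda$. Given a box of $\lambda$,
let $\rho$ be the last monomial in its row and $\kappa$ the top monomial in its
column; rows run in the $x$-direction. The box then determines two functions
\begin{equation}\label{eq:haiman}
c^{x\rho}_{\kappa}\qquad\text{and}\qquad c^{y\kappa}_{\rho}.
\end{equation}
We call these $2n$ functions the \defn{Haiman parameters}. Haiman~\cite{Hai}
showed that they are local coordinates at the monomial ideal
$I_\lambda\in\U_\lambda$.

Identifying monomials with their exponents, we call $\lambda$ \defn{convex} if
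it contains every lattice point of its convex hull. In
Section~\ref{sec:convex} we prove the following.

\begin{theorem}\label{thm:convex}
If $\lambda$ is convex, then the Haiman parameters define an isomorphism
$\U_\lambda\cong\Aff^{2n}$. This holds over any field.
\end{theorem}

When $\lambda$ is cut off from the quadrant by a single line, a one-parameter
subgroup of the torus contracts $\U_\lambda$ to $I_\lambda$, and the theorem
follows from Haiman's local statement. For a polygon with many edges there is in
general no such subgroup. We start instead from Huibregtse's
theorem~\cite{Hui} that the entries of a certain syzygy matrix generate the
coordinate ring. We eliminate the superfluous entries using quadratic
relations, and prove that the elimination terminates by running a form of
Euclid's algorithm on the boundary of $\lambda$.

\subsection{Small diagrams}\label{sec:intro-small}

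In Section~\ref{sec:small} we construct an infinite family of affine cells whose
diagrams are neither convex nor MaxDeg. Its first member is the partition
$(4,1,1)$, which is the last case needed for the following sharp answer.

\begin{theorem}\label{thm:threshold}
All of the charts $\U_\lambda\subset\operatorname{Hilb}^n(\Aff^2)$ are affine
cells if and only if $n\le6$.
\end{theorem}

We do not obtain a classification of all diagrams that give affine cells. For
larger $n$ there are diagrams, such as $(5,1,1)$, to which none of our criteria
apply.

\section{Graded ideals and cohomology}\label{sec:topology}

\subsection{The fixed locus}

Let $T=\CC^\times$ act on $\Aff^2$ by dilation. The induced action on the
Hilbert scheme preserves $\U_\lambda$, and its fixed locus
\[
\F_\lambda\subset\U_\lambda
\]
consists of the homogeneous ideals. We use the following standard consequence
of Borel's localization theorem~\cite{Bor}.

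\begin{lemma}\label{lem:borel}
Let $T$ act on a smooth complex quasi-projective variety $\U$ with fixed locus
$\F$. Then $\dim H^\bullet(\F;\QQ)\le\dim H^\bullet(\U;\QQ)$. If
$H^\bullet(\U;\QQ)$ is of Hodge--Tate type, then so is $H^\bullet(\F;\QQ)$.
\end{lemma}

\begin{proof}
The localization theorem says that the restriction map
\[
H^k_T(\U)\to H^k_T(\F)=\bigoplus_{j\ge0}H^{k-2j}(\F)(-j)
\]
is an isomorphism for $k\gg0$. We also have the exact Gysin sequence
\[
H^{k-2}_T(\U)(-1)\to H^k_T(\U)\to H^k(\U).
\]
All of these maps respect mixed Hodge structures~\cite{Del}. By induction,
$H^k_T(\U)$ has a filtration whose $j$-th graded piece is a subquotient of
$H^{k-2j}(\U)(-j)$. Both claims follow by taking two consecutive large values
of $k$.
\end{proof}

\subsection{Plateaus of the Hilbert function}

Let $h_e$ be the number of monomials of degree $e$ in $\lambda$. For
$I\in\F_\lambda$, these monomials span a complement to $I_e$ in $S_e$, so
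$\dim I_e=e+1-h_e$.

Fix a monomial $x^iy^j$. For a form $g=\sum_k g_kx^{i+k}y^{j-k}$ of the same
degree, define the Toeplitz determinants
\[
D_s(g):=\det\,(g_{k-l})_{1\le k,l\le s},\qquad s\ge1.
\]
This is the determinant of multiplication by $g$ on $S_{s-1}$, followed by the
monomial projection onto $x^iy^jS_{s-1}$. Hence
\begin{equation}\label{eq:toeplitz}
D_s(g)\ne0\iff
\begin{array}{l}
gS_{s-1}\text{ is complementary to the span of the monomials}\\
\text{of degree }i+j+s-1\text{ that are not divisible by }x^iy^j.
\end{array}
\end{equation}

\begin{proposition}\label{prop:plateau}
Suppose that $h_e=h_{e+1}\le e$ and $x^{e+1},y^{e+1}\in\lambda$ for some $e$.
Then $H^1(\F_\lambda;\QQ)\ne0$.
\end{proposition}

\begin{proof}
Put $r=e+1-h_e\ge1$ and let $I\in\F_\lambda$, so that $\dim I_e=r$ and
$\dim I_{e+1}=r+1$. We first recall the classical fact that $I_e$ then has a
common factor of degree $h_e$; see e.g.~\cite{Iar}. The syzygies of a basis of
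$I_e$ form a graded free module of rank $r-1$. At least $2r-(r+1)=r-1$
independent syzygies are linear, so the entire syzygy matrix is linear. By the
Hilbert--Burch theorem~\cite[Theorem 20.15]{Eis}, the space $I_e$ is spanned by
a form $g$ times the maximal minors of this matrix, which have degree $r-1$.
Comparing dimensions, we get
\[
I_e=gS_{r-1},\qquad I_{e+1}=gS_r.
\]
The point $[g]\in\mathbb{P}(S_{h_e})$ depends continuously on $I$, because
$[g]\mapsto gS_{r-1}$ is a continuous injection of a compact space into a
Grassmannian.

For $I=I_\lambda$, the form $g$ is a monomial $x^iy^j$, and $i,j\ge1$ because
$x^{e+1},y^{e+1}\in\lambda$. Define the determinants $D_s$ using this monomial.
Since $D_s$ is homogeneous of degree $s$ in $g$, it follows
from~\eqref{eq:toeplitz} that
\[
\psi(I):=\frac{D_r(g)^{r+1}}{D_{r+1}(g)^{r}}
\]
is a well-defined continuous map $\psi:\F_\lambda\to\CC^\times$.

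Let $I(t)$ be the image of $I_\lambda$ under the substitution
$(x,y)\mapsto(x+ty,y+tx)$. As $\U_\lambda$ is Zariski open, we have
$I(t)\in\F_\lambda$ for all but finitely many $t\in\CC$. The corresponding form
is $g=(x+ty)^i(y+tx)^j$, whose coefficients satisfy
\[
g_0=1+ijt^2+O(t^4),\quad g_1=jt+O(t^3),\quad g_{-1}=it+O(t^3),\quad g_k=O(t^{|k|}).
\]
Modulo $t^3$, only the identity and the adjacent transpositions contribute to
$D_s$. Therefore, for every $s\ge1$,
\[
D_s(g)=1+sijt^2-(s-1)ijt^2+O(t^3)=1+ijt^2+O(t^3).
\]
It follows that $\psi(I(t))=1+ijt^2+O(t^3)$ is a nonconstant rational function
of $t$, so it has a zero or a pole at some $t_0\in\CC$. A small circle around
$t_0$ gives a loop in $\F_\lambda$ on which $\psi$ has nonzero winding number.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
For $e\ge d$ the space $(I_\lambda)_e$ is nonzero, so
$\dim(I_\lambda)_{e+1}>\dim(I_\lambda)_e$. Thus
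\[
d\ge h_d\ge h_{d+1}\ge\dots\ge h_{2d-1}\ge2.
\]
The $d$ integers $h_d,\dots,h_{2d-1}$ take at most $d-1$ values, so
$h_e=h_{e+1}\le d\le e$ for some $e\le2d-2$. Proposition~\ref{prop:plateau} and
Lemma~\ref{lem:borel} give $\dim H^\bullet(\U_\lambda;\QQ)\ge2$. Since
$\U_\lambda$ is connected, the result follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:almost-all}]
We have $n\ge d(d+1)/2$, so $d<\sqrt{2n}$. Hence Theorem~\ref{thm:obstruction}
applies when the first row and the first column each have at least $2\sqrt{2n}$
boxes. By the theorem of Erd\H{o}s and Lehner~\cite{EL}, the number of parts of
a uniformly random partition of $n$, divided by $\sqrt n\log n$, converges in
probability to $\sqrt6/(2\pi)$. By transposition, the same holds for the largest
part. So the condition is met with probability tending to one.
\end{proof}

\subsection{Two families of examples}

Suppose that $I_\lambda=(x^iy^j)+(x,y)^{k+1}$ with $i+j\le k$. By counting
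dimensions, every $I\in\F_\lambda$ has the form $(g)+(x,y)^{k+1}$ for a unique
form $g$ with $g_0=1$. Thus~\eqref{eq:toeplitz} gives
\begin{equation}\label{eq:principal}
\F_\lambda\cong\{g\in S_{i+j}\mid g_0=1\text{ and }D_s(g)\ne0\text{ for }1\le s\le k+1-i-j\}.
\end{equation}
The following two cases prove Theorem~\ref{thm:examples}.

\begin{example}
Take $i=j=1$, so that $\lambda$ is the hook in Theorem~\ref{thm:examples}. For
$g=xy+ax^2+by^2$ the Toeplitz matrix is tridiagonal, and
\[
D_s=\prod_{1\le l\le s/2}\Big(1-4ab\cos^2\frac{l\pi}{s+1}\Big).
\]
Hence $\F_\lambda$ is the complement in $\Aff^2$ of disjoint hyperbolas, one for
each reduced fraction in $(0,\frac12)$ with denominator at most $k$. There are
$\frac12\sum_{e=3}^k\varphi(e)$ of them. By the Gysin sequence, each contributes
one dimension to $H^1(\F_\lambda)$ and one to $H^2(\F_\lambda)$.
Lemma~\ref{lem:borel} now gives the stated bound.
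\end{example}

\begin{example}
Take $(i,j)=(2,1)$ and $k\ge8$, so that $n=3k$. Put $\alpha=g_1g_{-1}$ and
$\beta=g_1^2g_{-2}$. Expanding the determinant gives
\[
D_s=D_{s-1}-\alpha D_{s-2}+\beta D_{s-3},
\]
with $D_0=1$ and $D_{-1}=D_{-2}=0$. In particular,
\begin{align*}
D_6&=1-5\alpha+6\alpha^2-\alpha^3+4\beta-6\alpha\beta+\beta^2\\
&=(\beta+2-3\alpha)^2-(\alpha-1)(\alpha^2+4\alpha-3),
\end{align*}
which defines a curve of genus one. Let $\mathsf{C}$ be the curve
$D_2\cdots D_{k-2}=0$ in the $(\alpha,\beta)$-plane. By~\eqref{eq:principal},
$\F_\lambda$ is the disjoint union of
\[
\{g_1=0\}\cong\Aff^2\qquad\text{and}\qquad
\{g_1\ne0\}\cong\CC^\times\times(\Aff^2\setminus\mathsf{C}).
\]
The part of odd degree in its Hodge--Deligne polynomial is therefore
$\gamma(uv-1)(u+v)$, where $\gamma\ge1$ is the sum of the geometric genera of
the components of $\mathsf{C}$. Since $\F_\lambda$ is smooth, Poincar\'e duality
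shows that its cohomology is not of Hodge--Tate type. By Lemma~\ref{lem:borel},
neither is that of $\U_\lambda$. The case $k=8$ has size $24$.
\end{example}

\section{Syzygies and convex diagrams}\label{sec:convex}

In this section the ground field is arbitrary. We write $A$ for the coordinate
ring of $\U_\lambda$, which is a domain of dimension $2n$~\cite{Fog,Hai}.

\subsection{The boundary path}

Suppose that $\lambda$ has $a$ columns and $b$ rows, and put $N=a+b$. Draw each
$u\in\lambda$ as the unit square with lower left corner $u$. The upper right
boundary of the resulting region is a lattice path whose vertices
\[
y^b=v_0,\ v_1,\ \dots,\ v_N=x^a
\]
are monomials outside $\lambda$. For $0<t<N$, the monomial $u_t:=v_t/(xy)$ lies
in $\lambda$. To the $p$-th step, from $v_{p-1}$ to $v_p$, we attach a letter
$w_p$, a variable $z_p$ and two indices $p^\pm$:
\[
\begin{array}{l|cccc}
 & w_p & z_p & p^- & p^+\\\hline
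\text{horizontal step} & \h & x & p-1 & p\\
\text{vertical step} & \vv & y & p & p-1
\end{array}
\]
Thus $v_{p^+}=z_pv_{p^-}$. Note that $w_1=\h$ and $w_N=\vv$.

A horizontal step $p$ lies on top of a column. If $\kappa$ is the top monomial
of that column, then $u_{p^+}=\kappa$ and $v_{p^-}=y\kappa$. Similarly, a
vertical step $q$ ends a row with last monomial $\rho=u_{q^+}$, and
$v_{q^-}=x\rho$. This column and row meet inside $\lambda$ exactly when $p<q$.

\begin{definition}
For $0\le s\le N$, put $C(s,t):=c^{v_s}_{u_t}$ if $0<t<N$, and
$C(s,0)=C(s,N):=0$. Let $M$ be the $N\times N$ matrix over $A$ with entries
\[
M_{pq}:=\begin{cases}C(p^-,q^+)&w_p\ne w_q,\\0&w_p=w_q.\end{cases}
\]
\end{definition}

The Haiman parameters~\eqref{eq:haiman} are precisely the entries $M_{pq}$ and
$M_{qp}$ with $p<q$, $w_p=\h$ and $w_q=\vv$.

\subsection{The syzygy matrix}

The polynomials
\[
f_s:=v_s-\sum_{u\in\lambda}c^{v_s}_uu\ \in A[x,y],\qquad 0\le s\le N,
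\]
lie in the universal ideal. For $1\le p\le N$ they satisfy
\begin{equation}\label{eq:syzygy}
z_pf_{p^-}-f_{p^+}+\sum_qM_{pq}f_{q^-}=0.
\end{equation}
Indeed, the part of $z_pf_{p^-}$ supported outside $\lambda$ is
$v_{p^+}-\sum_qM_{pq}v_{q^-}$. So the left side is an element of the universal
ideal supported on $\lambda$, and it must vanish.

The next lemma is due to Huibregtse~\cite[Proposition 7.1.2]{Hui}; see also
\cite[\S6]{KLR}. We include a proof in our notation.

\begin{lemma}\label{lem:generate}
The entries of $M$ generate $A$.
\end{lemma}

\begin{proof}
Write~\eqref{eq:syzygy} as $\Sigma f=0$, where $\Sigma$ is an $N\times(N+1)$
matrix with columns numbered $0,\dots,N$. Let
$\Delta=(\Delta_0,\dots,\Delta_N)$ be its vector of signed maximal minors, so
that $\Sigma\Delta=0$.

The variable $x$ occurs in $\Sigma$ only in the $a$ positions $(p,p-1)$ with
$w_p=\h$. Hence $\Delta_N$ has degree at most $a$ in $x$. Its coefficient of
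$x^a$ is, up to sign, the minor on the rows $p$ and columns $q-1$ with
$w_p=w_q=\vv$. No entry of $M$ occurs in this submatrix, and it is triangular
with diagonal entries $-1$. So $\pm\Delta_N$ is monic of degree $a$ in $x$, and
$\Sigma$ has rank $N$.

Let $K$ be the fraction field of $A$. We conclude that $\Delta=\phi f$ for some
$\phi\in K(x,y)$. Every monomial of $(x\lambda\cup y\lambda)\setminus\lambda$ is
one of the $v_s$, so the $f_s$ generate an ideal of finite colength in $K[x,y]$.
They therefore have no common factor, and $\phi$ is a polynomial. Since $f_N$ is
also monic of degree $a$ in $x$, we get $\phi=\pm1$. Thus the coefficients of
the $f_s$ are polynomials in the entries of $M$. These coefficients give the
matrices of multiplication by $x$ and $y$ in the basis $\lambda$, so they
generate $A$.
\end{proof}

\begin{lemma}\label{lem:quadratic}
If $w_p=w_q$, then $C(p-1,q-1)=C(p,q)\pm(M^2)_{pq}$.
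\end{lemma}

\begin{proof}
Take the coefficient of $u_{q^+}$ in~\eqref{eq:syzygy}. If $0<q^-<N$, then
$u_{q^+}=z_pu_{q^-}$; otherwise $u_{q^+}$ is not divisible by $z_p$. In both
cases we obtain $C(p^+,q^+)=C(p^-,q^-)+(M^2)_{pq}$, as required.
\end{proof}

\subsection{Convex words and elimination}

By a \defn{word} we mean a sequence $(w_p)_{p\in\ZZ}$ of letters $\h,\vv$ that
equals $\h$ for $p\ll0$ and $\vv$ for $p\gg0$. The word of $\lambda$ is obtained
from $w_1\cdots w_N$ by putting $w_p=\h$ for $p\le0$ and $w_p=\vv$ for $p>N$.
Descriptions of convexity in terms of boundary words are well known in discrete
geometry; see e.g.~\cite{BLPR}. We need only the following implication.

\begin{definition}
A word is \defn{convex} if there is no finite string $\pi$, possibly empty, such
that an occurrence of $\vv\pi\vv$ begins to the left of the beginning of an
occurrence of $\h\pi\h$. The occurrences are allowed to overlap.
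\end{definition}

\begin{lemma}\label{lem:word}
The word of a convex diagram is convex.
\end{lemma}

\begin{proof}
Suppose that $\vv\pi\vv$ leads from $v_s$ to $v_{s+m}$, and $\h\pi\h$ leads from
$v_t$ to $v_{t+m}$, with $s<t$. Then $0<s$ and $t+m<N$. Writing exponents
additively, we have
\[
v_{s+m}+v_t=v_s+v_{t+m}-(2,2)=u_s+u_{t+m}.
\]
The linear function $(i,j)\mapsto i-j$ takes the value $k-b$ at both $v_k$ and
$u_k$. So the lines of direction $(1,1)$ through $v_{s+m}$ and $v_t$ meet the
segment $[u_s,u_{t+m}]$, at points $P$ and $Q$ with $P+Q=u_s+u_{t+m}$. The
vectors $v_{s+m}-P$ and $v_t-Q$ are then opposite multiples of $(1,1)$. Hence
one of $v_{s+m},v_t$ lies coordinatewise below a point of the convex hull of
$\lambda$. The hull is stable under projection to either axis, so it contains
this vertex. But the vertex is not in $\lambda$, a contradiction.
\end{proof}

An \defn{inversion} of a word is a pair $i<j$ with $w_i=\vv$ and $w_j=\h$; there
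are finitely many. A \defn{signed inversion} is a triple $\tau=(i,j,\eps)$,
where $(i,j)$ is an inversion and $\eps=\pm1$. For such a triple we write
\[
i_k:=i+\eps k,\qquad j_k:=j+\eps k.
\]
Its \defn{length} is the largest $\ell\ge0$ such that $w_{i_k}=w_{j_k}$ for
$1\le k\le\ell$. The length is finite, since otherwise the letter $w_j$ would
recur infinitely often to the right, or $w_i$ to the left. If the word is
convex, the first disagreement must be
\begin{equation}\label{eq:mismatch}
w_{i_{\ell+1}}=\h,\qquad w_{j_{\ell+1}}=\vv.
\end{equation}

\begin{definition}\label{def:graph}
The \defn{dependency graph} of a word has the signed inversions as its vertices.
There is an arrow from $\tau=(i,j,\eps)$, of length $\ell$, to each signed
inversion that has one of the forms
\[
\begin{array}{lcll}
(*,j_k,\eps)&\text{or}&(*,i_k,-\eps)&\quad\text{with }w_{i_k}=w_{j_k}=\h,\\[2pt]
(i_k,*,\eps)&\text{or}&(j_k,*,-\eps)&\quad\text{with }w_{i_k}=w_{j_k}=\vv,
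\end{array}
\]
where $1\le k\le\ell$ and $*$ is arbitrary.
\end{definition}

Reversing a word and exchanging the two letters preserves convexity and the
dependency graph. We call this operation \defn{transposition}; for diagrams, it
corresponds to exchanging $x$ and $y$.

For the word of $\lambda$, put $M_{(i,j,+1)}:=M_{ij}$ and $M_{(i,j,-1)}:=M_{ji}$.
Every nonzero entry of $M$ is either a Haiman parameter or one of these
functions $M_\tau$.

\begin{lemma}\label{lem:eliminate}
If $\lambda$ is convex, then each $M_\tau$ is a polynomial in the Haiman
parameters and the functions $M_\sigma$ with $\tau\to\sigma$.
\end{lemma}

\begin{proof}
By transposition we may assume that $\tau=(i,j,+1)$, so that $M_\tau=C(i,j)$.
Let $\ell$ be its length and put $m=\min(\ell,N-j)$. Repeated use of
Lemma~\ref{lem:quadratic} gives
\[
M_\tau=C(i+m,j+m)+\sum_{k=1}^m\pm\sum_qM_{i_kq}M_{qj_k}.
\]
If $j+m=N$, the first term is zero. Otherwise $m=\ell$, and
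by~\eqref{eq:mismatch} the first term is the Haiman parameter
$M_{i_{\ell+1}j_{\ell+1}}$.

Now consider a nonzero factor in the sum that is not a Haiman parameter. If
$w_{i_k}=\h$, it is $M_{(q,i_k,-1)}$ or $M_{(q,j_k,+1)}$. If $w_{i_k}=\vv$, it
is $M_{(i_k,q,+1)}$ or $M_{(j_k,q,-1)}$. These are the four forms in
Definition~\ref{def:graph}.
\end{proof}

\subsection{Termination via Euclid's algorithm}

\begin{proposition}\label{prop:acyclic}
The dependency graph of a convex word has no oriented cycles.
\end{proposition}

\begin{proof}
Suppose not, and choose a counterexample $w$ with as few inversions as possible.
Every vertex $(i,j,\eps)$ on a cycle has positive length. Call the letter
$w_{i+\eps}=w_{j+\eps}$ its \defn{colour}. After transposing if necessary, we
may fix a cycle that contains a vertex of colour $\h$.

\emph{Step 1: every vertex of the cycle has colour $\h$.} Let $\tau=(i,j,\eps)$
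have colour $\h$ and length $\ell$, and put $m=\max(j,j_\ell)$. We claim that
$\vv\vv$ does not occur in the positions $\le m$. The positions $j$ and $j+\eps$
carry $\h\h$, so by convexity there is no $\vv\vv$ to their left. This proves
the claim for $\eps=-1$. For $\eps=+1$, the leftmost $\vv\vv$ in positions
$\le m$ would lie in $[j+1,j+\ell]$. It would then also occur further left, in
$[i+1,i+\ell]$, which is absurd.

By inspection of Definition~\ref{def:graph}, any arrow $\tau\to(p,q,\delta)$ has
$p\le m$ and $p+\delta\le m$. Since $w_p=\vv$, the claim forces
$w_{p+\delta}=\h$. So the next vertex on the cycle also has colour $\h$.

\emph{Step 2: a smaller convex word.} Form a word $w'$ by listing, in order, one
letter $\vv$ for each $\vv$ of $w$, and one letter $\h$ for each adjacent pair
$\h\h$ of $w$. This shortens every finite run of $\h$'s by one, so $w'$ has
fewer inversions than $w$.

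Suppose that $\vv\pi\vv$ begins to the left of $\h\pi\h$ in $w'$, where
$\pi=\h^{k_0}\vv\h^{k_1}\cdots\vv\h^{k_s}$ with all $k_t\ge0$. The last letter
of $\h\pi\h$ comes from a pair $\h\h$ in $w$, and $w$ has no $\vv\vv$ to the
left of this pair. The two occurrences therefore come from occurrences of
$\vv\hat\pi\vv$ and $\h\hat\pi\h$ in $w$, in the same order, where
\[
\hat\pi=\h^{k_0+1}\vv\h^{k_1+1}\cdots\vv\h^{k_s+1}.
\]
This contradicts the convexity of $w$. Hence $w'$ is convex.

\emph{Step 3: the cycle descends to $w'$.} To a vertex $\tau=(i,j,\eps)$ of the
cycle, associate the signed inversion $\tau'$ of $w'$ given by the letter $\vv$
at $i$, the pair $\h\h$ at $\{j,j_1\}$, and the sign $\eps$. Read $w'$ in the
direction $\eps$ from these two letters. The first letters we meet are those
coming from the $\vv$'s and the pairs $\h\h$ contained in the blocks
\[
\{i_1,\dots,i_\ell\}\qquad\text{and}\qquad\{j_1,\dots,j_\ell\},
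\]
respectively. The two blocks carry the same string, so all of these letters lie
within the length of $\tau'$.

Let $\tau\to\sigma$ be the next arrow of the cycle. To see that
$\tau'\to\sigma'$ is an arrow of the same form, it suffices to check that the
relevant letter of $\sigma'$ comes from inside the corresponding block. This is
clear if $\sigma$ is $(i_k,*,\eps)$ or $(j_k,*,-\eps)$. In the other two cases
we use that $\sigma$ has colour $\h$:
\begin{itemize}
\item If $\sigma=(*,i_k,-\eps)$, the letter is the pair $\h\h$ at
$\{i_k,i_{k-1}\}$. Here $k\ge2$, because $w_{i_0}=\vv$.
\item If $\sigma=(*,j_k,\eps)$, the letter is the pair $\h\h$ at
$\{j_k,j_{k+1}\}$. Here $k<\ell$, by~\eqref{eq:mismatch}.
\end{itemize}
Thus the dependency graph of $w'$ has an oriented cycle, contrary to the choice
of $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
By Lemma~\ref{lem:word} and Proposition~\ref{prop:acyclic}, the dependency graph
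is finite and acyclic. Induction along it, using Lemma~\ref{lem:eliminate},
shows that every entry of $M$ is a polynomial in the Haiman parameters. By
Lemma~\ref{lem:generate}, these $2n$ functions generate $A$. Since
$\dim A=2n$, they are algebraically independent.
\end{proof}

\section{Charts with one negative weight}\label{sec:small}

We return to the ground field $\CC$. The dilation action grades the coordinate
ring of $\U_\lambda$ by $\deg c^v_u=\deg v-\deg u$. The MaxDeg diagrams are
those for which none of these generators has negative degree. We now treat
diagrams for which exactly one does.

\subsection{A criterion for affine space}

We use two known results. The first is the Quillen--Suslin theorem: finitely
generated projective modules over a polynomial ring over a field are
free~\cite{Lam}. The second is the theorem of Kaliman, Nori and
Srinivas~\cite{Kal,Sri}: if $m\ge2e+2$, any two closed embeddings of a smooth
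affine variety of dimension $e$ into $\Aff^m$ differ by an automorphism of
$\Aff^m$. The approximation by shears in the proof below follows
Anick~\cite{Ani}.

\begin{lemma}\label{lem:rectify}
Let $\U=\operatorname{Spec}A$ be a smooth irreducible affine variety with a
$\CC^\times$-action. Suppose that the graded ring $A$ is generated by one element
$t$ of degree $-1$, together with homogeneous elements of nonnegative degree. If
the hypersurface $\{t=1\}$ is isomorphic to $\Aff^m$, the fixed locus is
isomorphic to $\Aff^e$, and $m\ge2e+2$, then $\U\cong\Aff^{m+1}$.
\end{lemma}

\begin{proof}
For $k\ge0$ we have $A_{-k}=t^kA_0$ and $t^kA_k\subset A_0$. Therefore
$A[t^{-1}]=A_0[t^{\pm1}]$, the ring $A_0\cong A/(t-1)$ is a polynomial ring in
$m$ variables, and $\dim A=m+1$.

The ideal $\mathfrak a$ of the fixed locus is generated by the $A_k$ with
$k\neq0$. Its degree zero part is $J:=tA_1$, so $R:=A_0/J$ is a polynomial ring
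in $e$ variables. By the embedding theorem, we may write
\[
A_0=R[z_1,\dots,z_r],\qquad J=(z_1,\dots,z_r),\qquad r=m-e.
\]

The conormal module $\mathfrak a/\mathfrak a^2$ is a graded projective
$R$-module of rank $r+1$. Its part of nonpositive degree is $tA_0/tJ\cong R$.
By the Quillen--Suslin theorem, its part of positive degree has a basis
represented by homogeneous elements $G_1,\dots,G_r\in A$, say of degrees
$d_i>0$. The ring $A/tA$ is nonnegatively graded with degree zero part $R$, so
it is generated over $R$ by the $G_i$. It has dimension $m$, and hence
\begin{equation}\label{eq:special-fibre}
A/tA\text{ is the polynomial ring over $R$ in the classes of }G_1,\dots,G_r.
\end{equation}

Put $g_i:=t^{d_i}G_i\in J$. Repeated use of~\eqref{eq:special-fibre} shows that
$J\subset(g_1,\dots,g_r)+t^kA_k$ for every $k\ge1$. If $k$ exceeds the degrees
of a finite set of generators of $A$ as in the statement, then
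$t^kA_k\subset J^2$. So the $g_i$ form a basis of $J/J^2$, and after an
$R$-linear change of the $z_i$ we have $g_i\equiv z_i\bmod J^2$.

We now improve this congruence one order at a time. Suppose that
$g_i\equiv z_i+q_i\bmod J^{k+1}$, where the $q_i$ are forms of degree $k\ge2$ in
$z$, with coefficients in $R$. There is a form $h$ of degree $k-1$ with
\[
\partial_{z_1}(z_1h)=\sum_i\partial_{z_i}q_i.
\]
Replace $G_1$ by $(1-h)G_1$. Since $h\in J\subset tA$, this
preserves~\eqref{eq:special-fibre}, and it makes the vector field
$q=(q_1,\dots,q_r)$ divergence-free. The divergence-free vector fields of degree
$k$ on $\CC^r$ form an irreducible representation of $\mathrm{GL}_r(\CC)$. They
are therefore spanned by the fields $l(z)^kv$, where $v\in\CC^r$ and $l$ is a
linear form with $l(v)=0$. So $q$ is a sum of terms $\rho\,l(z)^kv$ with
$\rho\in R$. Composing the corresponding automorphisms
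$z\mapsto z+\rho\,l(z)^kv$, we obtain new coordinates $z_i$ on $A_0$ over $R$.
They still generate $J$, and they satisfy $g_i\equiv z_i\bmod J^{k+1}$.

After finitely many steps, we have $z_i-g_i\in J^k\subset t^kA_k$ for some
$k>\max_id_i$. Changing each $G_i$ by a multiple of $t$, we may then assume that
$z_i=t^{d_i}G_i$. The subring $A':=R[t,G_1,\dots,G_r]$ now contains $A_0$, so
$A'[t^{-1}]=A[t^{-1}]$. By~\eqref{eq:special-fibre} we also have
$A'\cap tA=tA'$. These two facts give $A'=A$. Thus $A$ is generated by
$m+1=\dim A$ elements, and is a polynomial ring.
\end{proof}

\subsection{Moving one box of a triangle}

\begin{proposition}\label{prop:one-box}
Let $\delta$ be the set of monomials of degree less than $d$, where $d\ge2$, and
let $\mu\ne x^{d-1}$ be a monomial of degree $d-1$. Then $\U_\lambda$ is an
affine cell for
\[
\lambda=(\delta\setminus\{\mu\})\cup\{x^d\}.
\]
\end{proposition}

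\begin{proof}
We check the hypotheses of Lemma~\ref{lem:rectify}. The only generator $c^v_u$
of negative degree is $t=c^\mu_{x^d}$, and its degree is $-1$.

The locus $t\ne0$ is $\U_\lambda\cap\U_\delta$. On this locus, $t^{-1}$ is the
function $c^{x^d}_\mu$ of the chart $\U_\delta$, which is one of its Haiman
parameters. Since $\delta$ is convex, Theorem~\ref{thm:convex} identifies
$\{t=1\}$ with a hyperplane in $\U_\delta\cong\Aff^{d(d+1)}$. So we may take
$m=d^2+d-1$.

A homogeneous ideal in $\U_\lambda$ is specified by two pieces of data: a form
$f$ spanning $I_{d-1}$, in which $\mu$ has coefficient one, and a linear
functional $\theta$ on $S_d$ with kernel $I_d$. The conditions on them are
\[
\theta(x^d)=1,\qquad\theta(xf)=\theta(yf)=0.
\]
The forms $x^d,xf,yf$ are always linearly independent, because $f$ is not a
multiple of $x^{d-1}$. Hence $\F_\lambda$ is a torsor under a vector bundle of
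rank $d-2$ over the space $\Aff^{d-1}$ of forms $f$. The torsor has a section
since the base is affine, and the bundle is trivial by the Quillen--Suslin
theorem. So $\F_\lambda\cong\Aff^e$ with $e=2d-3$. Finally,
$m-(2e+2)=d^2-3d+3>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
For $n\ge7$, the hook $(n-3,1,1,1)$ omits $xy$ and contains $x^3$ and $y^3$. By
Theorem~\ref{thm:obstruction}, its chart is not an affine cell.

Now let $n\le6$. A diagram with at most two rows or at most two columns is
convex, and so is $(3,2,1)$. These are covered by Theorem~\ref{thm:convex}. Up
to transposition, the only other diagrams are $(3,1,1)$ and $(4,1,1)$. The first
is the L-shape, which is MaxDeg and hence gives an affine
cell~\cite[\S6.1]{Rob}. The second is the case $d=3$, $\mu=xy$ of
Proposition~\ref{prop:one-box}.
\end{proof}

\end{document}
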